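# Invariant Actions and Ultraviolet Finiteness of Topological Yang-Mills Theories beyond the Landau Gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study topological Yang-Mills theories of the Witten type with $N$ shift supersymmetries in $D$ dimensions. Supersymmetry, supergauge invariance and $BF$ invariance fix the action if and only if $D\ge5$. In four dimensions we find all the remaining couplings; for $SU(2)$ and flat connections there are $N+3\lfloor N^2/4\rfloor$ of them. A vector supersymmetry restores uniqueness for every $N$ and every $D\ge3$. We then construct gauges of the Feynman type for all $N$ and $D$. They are ultraviolet finite to all orders when $D\le 2s+3$, where $2s$ is the number of extra covariant derivatives in the gauge conditions. For $s=0$ this bound is sharp.

## 1 Introduction

The action of a topological Yang-Mills theory of the Witten type [2] is a gauge fixing of the local shifts of the connection. Flatness or selfduality may be imposed strictly, in a gauge of the Landau type, or with a Gaussian weight, in a gauge of the Feynman type. Horne [3] wrote Witten's model in superspace, and Blau and Thompson [4] treated several supersymmetries and other dimensions.

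Constantinidis, Piguet and Spalenza [1] gave a construction for any number $N=N_T$ of supersymmetries and any dimension $D$. They concluded that supersymmetry, supergauge invariance and an invariance of the $BF$ type determine the action. They also showed that the Landau gauge has no radiative corrections. They set the Feynman type gauges aside as poorly suited to larger $N$ and $D$. The observables were classified later [5].

The more detailed work on renormalization concerns $N=1$, $D=4$. Witten's gauge has a nonzero beta function [6, 7]. In a Landau gauge, a vector supersymmetry restricts the counterterms [8], and the Green functions are tree-level exact [9]. Two one-parameter extensions of that gauge are renormalizable [10], but were not shown to be finite.

We strengthen both conclusions of [1], for all $N$.

* **The action.** The uniqueness claimed in [1] holds for $D\ge5$ and fails for $D\le4$. Theorem 1 gives the complete list of actions for $D\ge4$. Theorem 2 proves uniqueness for all $D\ge3$ once a vector supersymmetry is imposed. Theorem 3 shows that invariance under reparametrizations of the odd coordinates, which survives on curved space, does the same in $D=4$ exactly when $N\ge4$.
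* **Finiteness.** Theorem 4 removes the restriction to the Landau gauge. With the usual gauge conditions, the Feynman type gauges are finite for $D\le3$. With higher covariant derivatives they are finite in every dimension. Theorem 5 shows that the first statement does not extend to $D=4$.

Several tools are borrowed. The vector supersymmetry is modelled on [8]. Vector fields on the odd coordinates appear in the geometry of iterated superspaces [11, 12]. The loop counting for actions linear in Lagrange multipliers is familiar from [7]. Higher covariant derivatives go back to Slavnov [13]. They normally leave one-loop divergences that require Pauli-Villars fields, even with extended supersymmetry [14]. Here none is left.

Section 2 sets up the superspace formalism. The actions are classified in section 3, and radiative corrections are treated in section 4. Section 5 lists what remains open. Conventions are collected in an appendix.

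## 2 $N_T$-Extended Supersymmetry

### 2.1 Superspace formalism

Space-time is Euclidean $\mathbb R^D$ with $D\ge2$. The gauge group $G$ is compact, connected and simple. There are $N\ge1$ odd coordinates $\theta^I$, and $Q_I=\partial_I$. The superconnection consists of a space-time 1-form $A=a+\theta^I\psi_I+\cdots$ and of scalars $E_I$.

To avoid signs we saturate lower indices with anticommuting vectors $u^I,v^I$, writing $E(\theta;u)=u^IE_I(\theta)$ and $\partial_u=u^I\partial_I$. These objects are even, so the formulas of ordinary differential geometry apply. The one extra rule is that a polynomial of degree greater than $N$ in $\theta$ vanishes. The curvatures are $F=dA+A^2$ and
$$
\Psi_\mu(u)=\partial_uA_\mu-D_\mu E(u),\qquad
\Phi(u,v)=\partial_uE(v)-\partial_vE(u)+[E(u),E(v)] .
$$

The invariant action of [1] is
$$
S_0=\int d^Dx\,d^N\theta\;\Big[(B,F)+(\bar\Phi^I,D^\mu\Psi_{I\mu})\Big].\tag{2.1}
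$$
We call $B$ and $\bar\Phi$ *multipliers*. Our 2-form $B$ is the Hodge dual of the one in [1]. The quantum numbers are as follows.

| | $\theta$ | $A$ | $E$ | $B$ | $\bar\Phi$ |
|---|---|---|---|---|---|
| SUSY-number | $-1$ | $0$ | $1$ | $-N$ | $-N-1$ |
| dimension | $0$ | $1$ | $0$ | $D-2$ | $D-2$ |

There are two cases.

* In the *flat case*, $B$ is any 2-form, and $S_0$ has the $BF$ invariance $\delta B=d_A^*\Sigma$, with $\Sigma$ a 3-form.
* In the *selfdual case*, $D=4$ and $B$ is anti-selfdual. The projected transformation $\delta B=P_-d_A\Sigma$ of [1] changes $S_0$ by $\int(\Sigma,d_A^*P_-F)$, which is not zero. We therefore impose no $BF$ invariance in this case.

**Lemma 1.** *Let a multilinear functional be supersymmetric and have SUSY-number zero. If all its arguments are superfields of non-negative SUSY-number, it vanishes.*

*Proof.* Every component field has non-negative SUSY-number. The functional can thus involve only the lowest components of superfields of SUSY-number zero. Evaluate its $Q_I$-variation with first argument $\theta^If$ and the other arguments independent of $\theta$. The result is the value of the functional on $f$ and those arguments, and it must be zero. ∎

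### 2.2 Wess-Zumino gauge

Let $U(\theta_1,\theta_2)$ be the parallel transport of $E$ along the segment from $\theta_1$ to $\theta_2$. It is polynomial, because the $\theta$'s are nilpotent. The supergauge transformation defined by $U(0,\theta)$ leads to the Wess-Zumino (WZ) gauge, in which
$$
E=\tilde E=\sum_{n=1}^Ne_n,\qquad e_n(\theta;\theta)=0 .\tag{2.2}
$$
Here $e_n$ is homogeneous of degree $n$ in $\theta$, and its components have SUSY-number $n+1$.

A functional of degree $k\ge1$ in the multipliers is obtained by pairing them with a kernel $K(\theta_1,\dots,\theta_k)$ that depends on $A$ and $E$. The Berezin pairing is nondegenerate. Hence the functional is invariant if and only if its symmetrized kernel is covariant.

**Lemma 2.** *A kernel covariant under supersymmetry and supergauge transformations is determined by its restriction to $\theta_1=0$ and to the WZ gauge. This restriction can be any polynomial covariant under ordinary gauge transformations.*

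*Proof.* Translate $\theta_1$ to the origin and apply $U(0,\theta)$. The only transformations preserving both conditions are the $\theta$-independent gauge transformations. Conversely, the same two operations extend any polynomial covariant under these to a covariant kernel. ∎

## 3 Actions

### 3.1 The general invariant action

We call *admissible* a local polynomial functional of $A,E,B,\bar\Phi$, of dimension at most $D$, that is invariant under

* proper Euclidean motions, supersymmetry and supergauge transformations;
* the linear transformations $GL(N)$ of $\theta$, which include the SUSY-number;
* the $BF$ transformations, in the flat case.

Total derivatives are dropped. All these symmetries are manifest in (2.1).

Let $q_3$ and $q_4$ be the numbers of independent invariant tensors of rank 3 and 4 on the Lie algebra. Let $q_4^+$ count those with $t_{abcd}=t_{badc}$. Finally, define
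$$
S_\xi=\frac12\int d^Dx\,d^N\theta_1\,d^N\theta_2\,\big(B(\theta_1),\,U(\theta_1,\theta_2)B(\theta_2)\big).\tag{3.1}
$$
At $E=0$ its Lagrangian is $\frac12(b,b)$, where $b=\int d^N\theta\,B$. It extends Witten's Gaussian term to all $N$.

**Theorem 1.** *Up to the coefficients of the two terms of (2.1):*

*(a) For $D\ge5$ the only admissible action is $S_0$.*

*(b) For $D=4$ the admissible actions are $S_0+S_\lambda$ in the flat case, and $S_0+S_\lambda+\xi S_\xi$ in the selfdual case. Here $S_\lambda$ runs over a space of functionals quadratic in $\bar\Phi$, of dimension*
$$
\nu=1+(N-1)\,q_3+\Big\lfloor\frac N2\Big\rfloor q_4^++\Big\lfloor\frac{(N-1)^2}4\Big\rfloor q_4 .\tag{3.2}
$$

*(c) The functionals $S_\lambda$ are also admissible for $D=2,3$.*

*Proof.* We separate the terms by their degree $k$ in the multipliers. For $k=0$ there are none, by Lemma 1.

For $k=1$ and $D\ge3$, apply Lemma 2. The kernel of $B$ has SUSY-number 0 and dimension at most 2. It is a covariant polynomial in $a$, hence linear in $F(a)$. Rotations allow $(B,F)$, and for $D=4$ also $(B,*F)$. The latter violates $BF$ invariance in the flat case and is not independent in the selfdual case. The kernel of $\bar\Phi^I$ is a scalar of SUSY-number 1 and dimension at most 2, hence a multiple of $D^\mu\psi_{I\mu}$. This gives the two terms of (2.1).

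For $D\ge5$, power counting excludes $k\ge2$, which proves (a).

For $D=4$ it allows $k=2$, with no $A$ and no space-time derivative. Rotations exclude $B\bar\Phi$. Put $\theta_1=0$ and $\theta_2=y$ in the WZ gauge, and saturate the indices of the $\bar\Phi\bar\Phi$ kernel with $u$ at the first point and $v$ at the second.

By the first fundamental theorem for $GL(N)$ [15], the kernel is a sum of complete contractions of the tensors $e_n$ with $y,u,v$. By (2.2), a factor $e_n$ contracted only with $y$ vanishes.

The $BB$ kernel has no $u$ or $v$, so it contains no $e_n$. It is thus proportional to $\delta^{ab}$, which extends to $U$. In the selfdual case this gives $S_\xi$. In the flat case it gives one such term for each chirality of $B$. No combination of these is invariant under $\delta B=d^*\Sigma$, already at $A=E=0$.

The $\bar\Phi\bar\Phi$ kernel contains one or two factors $e_n$. Differentiating $e_n(y;y)=0$ eliminates the contractions with $y$ in the form slot. What remains is
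$$
K^{ab}=\sum_{n=1}^N\Big[\alpha^n_{abc}\,\partial_ue^c_n(y;v)+\beta^n_{abc}\,\partial_ve^c_n(y;u)\Big]
+\sum_{n+m\le N}t^{nm}_{abcd}\,e^c_n(y;u)\,e^d_m(y;v),\tag{3.3}
$$
with invariant tensors as coefficients. We set $\beta^1=0$, since $e_1(u;v)=-e_1(v;u)$.

The structures in (3.3) are independent. For the linear ones, take $e_n(y;u)=y^1\cdots y^nu^1$. When $n\ge2$, the coefficients of $u^2v^1$ and $u^1v^2$ give $\alpha^n$ and $\beta^n$. For the quadratic ones, add to this $e_n$ a similar $e_m$ in $m$ other coordinates, and read off the term with $u$ in the first set and $v$ in the second.

It remains to impose symmetry under the exchange of the two points. The exchange is an involution that preserves the order of vanishing at $y=0$. Moving the centre of the WZ gauge from $0$ to $y$ changes the $e_n$ by $O(y)$. So on the leading term the exchange acts as $K^{ab}(y;u,v)\mapsto K^{ba}(-y;v,u)$, that is,
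$$
\alpha^1_{abc}\mapsto-\alpha^1_{bac},\qquad
\alpha^n_{abc}\leftrightarrow(-1)^{n-1}\beta^n_{bac}\ \ (n\ge2),\qquad
t^{nm}_{abcd}\mapsto(-1)^{n+m}t^{mn}_{badc}.
$$
An involution of a filtered space has the same trace as its action on leading terms. We may therefore count the fixed vectors of this last action.

* The tensor $\alpha^1$ is antisymmetric in $a,b$, so it is a multiple of the structure constants.
* Each $n$ from 2 to $N$ gives $q_3$ solutions.
* Each of the $\lfloor N/2\rfloor$ pairs $n=m$ gives $q_4^+$.
* Each of the $\lfloor(N-1)^2/4\rfloor$ pairs $n<m$ gives $q_4$.

The sum is (3.2). These terms do not contain $B$, so they are $BF$ invariant. Their dimension is $2D-4$, which proves (c). ∎

**Example 1 – Case $N=1$.** Write $E=\chi+\theta\phi$, $\bar\Phi=\bar\phi+\theta\eta$, $\nabla=\partial_\theta+[E,\cdot]$ and $\Phi=\partial_\theta E+E^2$. Here $\nu=1$, and
$$
S_\lambda=-\frac\lambda2\int d^Dx\,d\theta\,(\bar\Phi,[\Phi,\nabla\bar\Phi])
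=\frac\lambda2\int d^Dx\,\Big(\big|[\hat\phi,\bar\phi]\big|^2-(\hat\eta,[\hat\phi,\hat\eta])\Big),\tag{3.4}
$$
with $\hat\phi=\phi+\chi^2$ and $\hat\eta=\eta+[\chi,\bar\phi]$. These terms already occur in Witten's Lagrangian [2]. None of the symmetries used in [1] excludes them.

**Example 2 – Case $G=SU(2)$.** Here $q_3=1$ and $q_4=q_4^+=3$. Thus $\nu=N+3\lfloor N^2/4\rfloor$, which is $1,5,9,16$ for $N=1,2,3,4$.

### 3.2 Vector supersymmetry

Let $c^\mu(\theta)=\theta^I\epsilon_I^\mu$, with constant anticommuting $\epsilon$. Define $\delta=\delta_0+\delta_1$, where $\delta_0=c^\mu(\theta)\partial_\mu$ on every superfield and
$$
\delta_1E_I=\epsilon_I^\mu A_\mu,\qquad
\delta_1B^{\nu\mu}=D^\mu\bar\Phi^I\epsilon_I^\nu-D^\nu\bar\Phi^I\epsilon_I^\mu,\qquad
\delta_1A=\delta_1\bar\Phi=0.\tag{3.5}
$$
In the selfdual case $\delta_1B$ is replaced by $2P_-\delta_1B$.

One finds $\delta F=c\cdot\partial F$ and $\delta\Psi_{I\mu}=c\cdot\partial\Psi_{I\mu}+\epsilon^\nu_IF_{\nu\mu}$. The terms with $c\cdot\partial$ give a total derivative in $\delta S_0$. The last term is cancelled by $\delta_1B$ after an integration by parts, together with the Bianchi identity in the selfdual case. Hence $\delta S_0=0$.

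**Theorem 2.** *For every $N\ge1$ and $D\ge3$, an admissible action invariant under $\delta$ is a multiple of $S_0$.*

*Proof.* The transformation $\delta$ preserves $k$. The terms with $k\le1$ were found above, and $\delta$ fixes the ratio of their two coefficients.

Suppose there are terms of degree $k\ge2$. Expand them in monomials with $n_A$, $n_E$ and $n_{\bar\Phi}$ factors of the indicated superfields and $j$ space-time derivatives. Power counting gives $j\le1$. Moreover $j=1$ requires $D=3$, $k=2$ and $n_A=0$.

Choose a nonzero homogeneous part with $n_A+n_{\bar\Phi}$ minimal and, subject to this, $n_E$ minimal. It has two invariances of its own.

* It is invariant under $\delta_0$, because $\delta_1$ raises $n_A+n_{\bar\Phi}$.
* It is invariant under constant shifts of $E_I$. These are the inhomogeneous parts of the supergauge transformations with parameter $\theta^I\omega_I$, and they lower $n_E$.

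Let $\mathcal K(p_1,\theta_1;\dots;p_n,\theta_n)$ be its kernel with respect to all $n$ superfields, with $p_n$ eliminated. Invariance under $\delta_0$ reads
$$
\sum_{i<n}(\theta^I_i-\theta^I_n)\,p_{i\mu}\;\mathcal K=0\qquad\text{for all }I,\mu .
$$
Given a monomial of $\mathcal K$ in the momenta, choose a direction $\mu$ that does not occur in it. The coefficient of $p_{i\mu}$ times this monomial shows that its $\theta$-dependent coefficient is annihilated by every $\theta^I_i-\theta^I_n$.

So $\mathcal K$ is proportional to $\prod_i\delta^N(\theta_i-\theta_n)$. The term is a single $\theta$-integral with no $\theta$-derivative. Conservation of SUSY-number then gives
$$
n_E=N(k-1)+n_{\bar\Phi}\ge1 .
$$

By the shift invariance, $\mathcal K$ vanishes whenever the momentum of one $E$ does. Since $j\le1$, this forces $j=1$ and $n_E=1$. Therefore $D=3$, $N=1$ and $n_{\bar\Phi}=0$.

Writing $B$ as a vector, the only remaining candidate is
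$$
\int d^3x\,d\theta\;t_{abc}\,\varepsilon^{\mu\nu\rho}B^a_\mu B^b_\nu\,\partial_\rho E^c .
$$
At $A=\bar\Phi=0$ it would have to be invariant by itself under $\delta B_\mu=\partial_\mu\Sigma$, and it is not. ∎

### 3.3 Reparametrizations of the odd coordinates

The vector supersymmetry uses the translations of $\mathbb R^D$. The action (2.1) has another symmetry, which holds on any Riemannian manifold. Let $B$ transform as a density and $\bar\Phi^I$ as a vector density under $x$-independent changes of the coordinates $\theta$. The integrand of (2.1) is then a density, so $S_0$ is invariant under all vector fields in $\theta$.

Let $q_4^\wedge$ count the invariant tensors $t_{abcd}$ antisymmetric in $a,b$ and in $c,d$. The tensor $f_{abe}f_{cde}$ shows that $q_4^\wedge\ge1$.

**Theorem 3.** *The term $S_\xi$ is reparametrization invariant if and only if $N\le2$. The invariant terms $S_\lambda$ form a space of dimension*
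$$
1,\qquad 1+q_4^+,\qquad q_4^\wedge,\qquad 0\qquad\quad\text{for}\quad N=1,\quad 2,\quad 3,\quad N\ge4 .
$$
*In $D=4$ this symmetry therefore fixes the action exactly when $N\ge4$.*

*Proof.* Affine maps are already symmetries. It suffices to take $\theta_1=0$, $\theta_2=y$ and a vector field $Y$ homogeneous of degree $n\ge2$.

*The transport.* The image of the segment $\tau y$, $0\le\tau\le1$, differs from the segment with the same end points by $(\tau^n-\tau)Y(y)$. Up to sign, $U$ thus fails to be covariant by the flux
$$
\sigma(y)=\int_0^1d\tau\,(\tau^n-\tau)\,\Phi_\tau(y,Y(y))=O(y^3).
$$
Here $\Phi_\tau$ is the curvature at $\tau y$, transported along the segment. The flux vanishes for $N\le2$. For $N\ge3$, the choice $Y=\theta^2\theta^3\partial_1$ and $\Phi(u,v)\propto u^1v^1$ gives $\sigma\propto y^1y^2y^3\ne0$. This settles $S_\xi$.

*Necessary conditions.* Consider the part of (3.3) of lowest degree in $\tilde E$. Only the Abelian approximation to the variation of $\tilde E$ acts on it. Take $Y=h(\theta)\partial_1$, with $h$ a monomial of degree $n$, and $e(y;u)=y^1u^1$. The Lie derivative of $e$, brought back to the WZ gauge, is
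$$
\delta e(y;u)=2h\,u^1-\frac2{n+1}\,\partial_u(h\,y^1).
$$
Covariance says that this variation has the same effect as $\delta y^1=h$, $\delta v^1=\partial_vh$.

For the linear part of (3.3) the condition is
$$
\alpha^n\,\partial_u\delta e(y;v)+\beta^n\,\partial_v\delta e(y;u)=\alpha^1u^1\partial_vh .
$$
With $h=\theta^1\cdots\theta^n$, the coefficients of $u^2v^1$ and $u^1v^2$ give $\alpha^n=0$ and $2\beta^n=-\alpha^1$. So $\alpha^1$ determines the linear part. If $N\ge3$, take $h=\theta^2\theta^3$. The coefficient of $u^2v^3$ gives $\beta^2=0$, and the linear part vanishes.

Now suppose the linear part is zero. Take $\tilde E=\zeta e+\zeta'e'$, with $\zeta,\zeta'$ in the Lie algebra and $e'(y;u)=y^2\cdots y^{m+1}u^2$. The vector field does not change $e'$. Write $t$ for the value of a tensor on $(\zeta,\zeta')$ and $\bar t$ for its value on $(\zeta',\zeta)$. The terms bilinear in $\zeta,\zeta'$ give
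$$
\begin{aligned}
&t^{nm}\,\delta e(y;u)\,e'(y;v)+\bar t^{mn}\,e'(y;u)\,\delta e(y;v)\\
&\qquad=t^{1m}\,h\,u^1e'(y;v)+\bar t^{m1}\,e'(y;u)\,(h\,v^1+y^1\partial_vh).
\end{aligned}
$$
For $h=\theta^1\theta^{m+2}\cdots\theta^{m+n}$ we have $\delta e=2hu^1$ and $y^1\partial_vh=hv^1$. Hence
$$
2t^{nm}=t^{1m},\qquad t^{mn}=t^{m1}\qquad(n\ge2,\ n+m\le N).\tag{3.6}
$$
So $t^{11}$ determines the quadratic part. If $N\ge4$, take $m=1$ and $h=\theta^3\theta^4$. The coefficient of $u^3v^2$ gives $t^{21}=0$, and the whole kernel vanishes.

*Existence.* Up to a common sign, the covariant derivatives of $U$ at its two ends are
$$
\omega_1(u)=\int_0^1d\tau\,(1-\tau)\,\Phi_\tau(y,u),\qquad
\omega_2(v)=\int_0^1d\tau\;\tau\,\Phi_\tau(y,v).
$$
In the WZ gauge they equal $\sum_ne_n(y;u)/n$ and $\sum_ne_n(y;v)$.

For $N\le2$ the transport $U$ is covariant. So is its mixed second covariant derivative, which is symmetric under the exchange and has $\alpha^1\ne0$. So are the kernels $t_{abcd}\,\omega^c_1\omega^d_2$, with indices transported by $U$. These are symmetric when $t_{abcd}=t_{badc}$, and they vanish for $N=1$. Together with the necessary conditions, this gives the dimensions $1$ and $1+q_4^+$.

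For $N=3$, the relations (3.6) say that the kernel must be $t_{abcd}\,\omega_1^c\omega_2^d$. Up to a common sign and $O(y^3)$, the failures of covariance of $\omega_1$ and $\omega_2$ are $-\partial_u\sigma$ and $\partial_v\sigma$. Also $\omega_i=\frac12\Phi(y,\cdot)+O(y^2)$.

The product $\sigma^c\,\Phi^d(y,v)$ has degree four in $y$ and vanishes. Differentiating it gives $\partial_u\sigma^c\,\Phi^d(y,v)=-\sigma^c\Phi^d(u,v)$. The kernel therefore fails to be covariant by a nonzero multiple of
$$
t_{abcd}\,\big[\sigma^c\,\Phi^d(u,v)+\Phi^c(u,v)\,\sigma^d\big].
$$
This vanishes if $t$ is antisymmetric in $c,d$. The example given for $\sigma$ shows that it does not vanish otherwise. Exchange symmetry then makes $t$ antisymmetric in $a,b$ as well. ∎

## 4 Radiative Corrections

### 4.1 Gauges of the Feynman type

A Gaussian term for $B$ breaks the $BF$ invariance. In the flat case we therefore use the fields of Blau and Thompson [4]. We add odd-degree forms $V=V_3+V_5+\cdots$ of SUSY-number 0, and enlarge $B$ to $B_2+B_4+\cdots$. Put
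$$
\mathcal F=F+(d_A+d_A^*)V\quad\text{(flat case)},\qquad \mathcal F=P_-F\quad\text{(selfdual case)}.
$$
For an integer $s\ge0$ and a fixed mass $M$, let
$$
R=(1-D^\mu D_\mu/M^2)^s,\qquad R_0=(1-\partial^2/M^2)^s .
$$
The operator $R$ is positive, so $R\mathcal F=0$ is the same gauge condition as $\mathcal F=0$. The action is
$$
\begin{aligned}
S=\int d^Dx\,d^N\theta\,\Big[&(B,R\mathcal F)+(\bar\Phi^I,R\,D^\mu\Psi_{I\mu})\\
&+(\Pi,R_0\,\partial^\mu A_\mu)+(\bar C,R_0\,\partial^\mu D_\mu C)\Big]+S_2 .
\end{aligned}\tag{4.1}
$$
The ghost $C$ has SUSY-number 0, and $\Pi$ and $\bar C$ have SUSY-number $-N$.

The term $S_2$ is any supersymmetric and supergauge invariant local functional of SUSY-number zero that is quadratic in $B,\bar\Phi$, depends otherwise only on $E$, and has no space-time derivative. In particular it may be $\xi S_\xi+S_\lambda$. For $\xi\ne0$, eliminating $b$ produces the Yang-Mills type term $-|R\mathcal F|^2/2\xi$.

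From now on *multipliers* are $B,\bar\Phi,\Pi,\bar C$, and *fields* are $A,V,E,C$. We define the propagators from the bilinear terms of (4.1) that are outside $S_2$ and contain no $\theta$-derivative. Everything else is a vertex, including $S_2$ and the mixing of $\bar\Phi$ with $\partial_IA$.

The kinetic operators are $R_0$ times $d+d^*$ on odd forms, or $P_-d\oplus d^*$ in the selfdual case, and $R_0\partial^2$ on $E$ and $C$. Each propagator thus joins a field to a multiplier, and has the form
$$
\delta^N(\theta_1-\theta_2)\;\frac{\text{polynomial of degree 1 or 0 in }p}{p^2\,(1+p^2/M^2)^s}.
$$
We replace the factor $1/p^2$ by $1/(p^2+\mu^2)$ as an infrared regulator. As an ultraviolet cutoff we multiply by a high power of $(1+p^2/\Lambda^2)^{-1}$.

The theory is *ultraviolet finite* if every one-particle irreducible (1PI) function has a limit as $\Lambda\to\infty$ at fixed $\mu>0$, with no counterterm and no field renormalization. Vacuum graphs are ignored.

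### 4.2 Ultraviolet finiteness

**Lemma 3.** *Let a connected graph or subgraph have $L$ loops, $k$ external multiplier legs and $m$ vertices from $S_2$. Unless its $\theta$-integrals vanish,*
$$
k\ge1,\qquad m=L+k-1\ge L .\tag{4.2}
$$

*Proof.* Each vertex and propagator is a sum of products of a function of the momenta and a $\theta$-structure. The $\theta$-structures are supersymmetric and have SUSY-number zero. The $\theta$-integrals of the graph therefore give a multilinear form in its external legs with the same properties. If $k=0$, this form vanishes by Lemma 1.

A graph with $n$ vertices has $n+m$ multiplier legs, and each internal line uses exactly one. There are thus $n+m-k$ lines, and $L=m-k+1$. ∎

The vanishing takes place before any momentum integration, so it also removes every graph that contains such a subgraph.

For $S_2=0$ the lemma says that there are no loops. This is the result of [1]. The argument applies to any action linear in the multipliers, including vertices with $\theta$-derivatives. For $S_2\ne0$ the loops survive, but there are at least as many $S_2$ vertices as loops.

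**Theorem 4.** *For every $N\ge1$ and every $S_2$, the theory (4.1) is ultraviolet finite to all orders if $D\le2s+3$.*

*If $D\le2s+1$, every nonvanishing graph converges absolutely. In that range $S_2$ may also contain the Yang-Mills gauge parameter term $\alpha\int d^Dx\,\big|\int d^N\theta\,\Pi\big|^2$.*

*Proof.* We use two standard results for massive Euclidean propagators.

* A graph converges absolutely if all its 1PI subgraphs have negative degree [16].
* In general the limit $\Lambda\to\infty$ exists after counterterms are added, recursively in the number of loops. They are minus the Taylor polynomials of the 1PI functions at zero momentum, taken up to the degree given by power counting [17].

Assign dimension 1 to $A,V$, dimension 0 to $E,C$, and dimension $D-2-2s$ to all multipliers. These values match the decay of the propagators. Vertices linear in the multipliers have dimension at most $D$. Those of $S_2$ have dimension $D-\Delta$, where
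$$
\Delta=4s+4-D\ge1 .
$$
Consider a 1PI graph or subgraph with $L\ge1$ and with $n_1$ external legs $A$ or $V$. By (4.2), its degree obeys
$$
\begin{aligned}
\omega&\le D-k(D-2-2s)-n_1-m\Delta\\
&=D-(2s+2)k-(L-1)\Delta-n_1 .
\end{aligned}\tag{4.3}
$$
Since $k\ge1$, this is negative for $D\le2s+1$. Only supersymmetry and SUSY-number have been used so far, so the second statement follows.

For $D=2s+2$ or $2s+3$, the bound (4.3) is negative when $k\ge2$, and at most $1-n_1$ when $k=1$. We show by induction on $L$ that the counterterms sum to zero. Assume this below order $L$. The counterterm of order $L$ is then a Taylor polynomial of the unrenormalized $L$-loop functional $\Gamma^{(L)}$. It is linear in the multipliers and has $j$ derivatives, with $j+n_1\le1$.

The Feynman rules are invariant under $x\to-x$, with $A,V$ odd and the other superfields even. So $j+n_1$ is even, and hence zero. The counterterm is therefore $-\Gamma^{(L)}$ evaluated at $A=V=0$ on $x$-independent superfields. By supersymmetry, it is determined by the kernel of the multiplier at $\theta=0$. There are three cases.

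1. For $B$ and $\Pi$, this kernel has SUSY-number and ghost number zero. It is a constant in the Lie algebra, and it vanishes by $G$-invariance.
2. The antighost $\bar C$ enters the vertices only differentiated, so it does not contribute at zero momentum.
3. For $\bar\Phi$, the kernel has SUSY-number one and ghost number zero. The only candidate is $\int z_I^J\,(\bar\Phi^I,E_J)$, with a constant matrix $z$.

To exclude the last term, consider the $x$-independent supergauge transformations
$$
\delta E_I=\partial_I\omega(\theta)+[E_I,\omega(\theta)],
$$
with all other superfields in the adjoint representation. They leave (4.1) invariant. They also preserve its kinetic part, which has no $\theta$-derivative and contains $E$ only differentiated. Hence they preserve the interaction.

These transformations are affine, and their linear part preserves the regularized propagators. So $\Gamma^{(L)}$ is invariant at finite $\Lambda$ and $\mu$. The constant shift of $E_I$ then forces $z=0$. ∎

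**Example 3 – Case $D=2,3$.** One may take $s=0$. The ordinary Feynman type gauges are finite for every $N$, with arbitrary couplings $S_\lambda$.

**Example 4 – Case $D=4,5$.** It suffices to take $s=1$. For $D=4$ and $N=1$ this is Witten's theory with one covariant Laplacian added to its gauge conditions. It is finite without Pauli-Villars fields.

### 4.3 Four dimensions without higher derivatives

**Theorem 5.** *Let $D=4$, $s=0$ and $S_2=\xi S_\xi+S_\lambda$.*

*(a) In the selfdual case with $\xi\ne0$, the theory is not finite for any $N$ or $S_\lambda$. The one-loop beta function of $\xi$ is that of pure $\mathcal N=2$ super-Yang-Mills theory.*

*(b) For $N=1$ and $\xi=0$, the theory is not finite if $\lambda\ne0$.*

*Thus, for $N=1$, the Landau action is the only finite admissible action.*

*Proof.* (a) Take a Yang-Mills solution $a$, with $b=-P_-F(a)/\xi$ and all other components zero. This solves the field equations, since all other components of $A,E,B,\bar\Phi$ carry SUSY-number. On a solution, the one-loop divergence does not depend on how supergauge invariance is fixed. We use the WZ gauge.

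By (3.3), $S_\lambda$ is at least cubic in the fluctuations. Since $U(0,\theta)=1$, the term $S_\xi$ contributes only $\frac12(b,b)$ at quadratic order.

Every 1-form in $\theta$ is the sum of an exact one and one of the form (2.2). Splitting $\bar\Phi$ dually, the quadratic action separates into three parts.

* The components $a,b$ give first-order Yang-Mills theory.
* Each component $a_{I_1\dots I_n}$ of $A$ with $n\ge1$ gives the operator $P_-d_a\oplus d_a^*$. Fermions exceed bosons here by $\sum_{n\ge1}(-1)^{n+1}\binom Nn=1$.
* Each component of $\tilde E$ gives the operator $d_a^*d_a$. The full $E$ has equally many bosonic and fermionic components, and the exact 1-forms have one fermion in excess. So $\tilde E$ has one boson in excess.

The determinant is therefore independent of $N$. It is that of a gauge field, two adjoint Weyl fermions and a complex adjoint scalar. The coefficient of the beta function is $\frac{11}3-\frac43-\frac13=2$ times the dual Coxeter number, and is not zero.

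(b) Take constant $\phi$ and $\bar\phi$ as the only external fields. A vertex containing $B$ or $\bar C$ would then have three internal legs, which is impossible in a one-loop 1PI graph. So only $E$ and $\bar\Phi$ circulate, with the Lagrangian $-(\bar\phi,\partial^2\phi)-(\eta,\partial^2\chi)$ plus that of (3.4).

Put $X=\mathrm{ad}\,\phi$, $Z=\mathrm{ad}\,\bar\phi$ and $H=[X,Z]$. In each sector the quadratic action has the form
$$
(f,(p^2+\lambda\mathsf N)g)+\tfrac\lambda2(f,\mathsf Pf)+\tfrac\lambda2(g,\mathsf Tg),
$$
with the following entries.

| $(f,g)$ | $\mathsf N$ | $\mathsf P$ | $\mathsf T$ |
|---|---|---|---|
| $(\delta\bar\phi,\delta\phi)$ | $XZ+H$ | $-X^2$ | $-Z^2$ |
| $(\eta,\chi)$ | $XZ$ | $-X$ | $ZXZ-[Z,H]$ |

In the logarithm of the Gaussian integral, the terms of order $1/p^2$ cancel. The coefficient of $\lambda^2/p^4$ is $\frac12\mathrm{tr}(\pm\mathsf N^2+\mathsf{TP})$, with the upper sign for bosons. We use
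$$
\mathrm{tr}\,XZH=\tfrac12\mathrm{tr}H^2,\qquad
\mathrm{tr}\,X^2Z^2=\mathrm{tr}(XZ)^2-\tfrac12\mathrm{tr}H^2,\qquad
\mathrm{tr}\,X[Z,H]=\mathrm{tr}H^2 .
$$
The bosons give $\mathrm{tr}(XZ)^2+\frac34\mathrm{tr}H^2$, and the fermions give $-\mathrm{tr}(XZ)^2+\frac12\mathrm{tr}H^2$. The effective potential thus contains
$$
-\frac54\,\lambda^2\,\mathrm{tr}H^2\int^\Lambda\frac{d^4p}{(2\pi)^4\,(p^2+\mu^2)^2},
$$
which diverges whenever $[\phi,\bar\phi]\ne0$.

The last statement follows from (a), (b), Theorem 1 and Lemma 3. ∎

## 5 Conclusion

The symmetries of the super-$BF$ construction determine the action only for $D\ge5$. In four dimensions they leave the couplings counted by (3.2), and already for $N=1$ the extra coupling destroys finiteness. The vector supersymmetry removes this ambiguity for all $N$ and all $D\ge3$.

Ultraviolet finiteness is not special to the Landau gauge. Supersymmetry requires one Gaussian vertex for each loop, and this gives finite gauges of the Feynman type for all $N$ and $D$.

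Our finiteness statements are perturbative and concern the ultraviolet limit. We have not studied the removal of the infrared regulator, nor the Slavnov identity, which that regulator breaks. We also leave open whether $D\le2s+3$ is optimal for $s\ge1$, and whether some nonzero $S_\lambda$ is finite for $N\ge2$ when $D=4$ and $s=\xi=0$.

## Appendix. Notations and Conventions

The bracket $(\cdot,\cdot)$ combines a positive invariant product on the Lie algebra with the Euclidean product of forms. For 2-forms, $(B,F)=\frac12(B^{\mu\nu},F_{\mu\nu})$. The indices $a,b,c,d$ refer to an orthonormal basis of the Lie algebra, and $[\cdot,\cdot]$ is the graded bracket.

We write $D_\mu=\partial_\mu+[A_\mu,\cdot]$. The covariant exterior derivative is $d_A$, its adjoint is $d_A^*$, and $P_-=\frac12(1-*)$.

The parities of the multipliers are those that make (2.1) and (4.1) even. Each multiplier is then an even linear functional on the corresponding fields, through the Berezin integral. The double integral (3.1) and the kernels of section 3 are understood in terms of this pairing.

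In the test configurations of section 3, a monomial in $\theta$ or $y$ is understood to carry a constant factor of the parity needed to make $E(\theta;u)$ and the vector field $Y$ even.
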